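\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Fill}{\text{\tt Fill}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\df}{\textbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{intro-thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Nucleation and amenability in bootstrap percolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\noindent{\bf Abstract.}
Balogh, Peres, and Pete asked whether a finitely generated group is amenable exactly when
$k$-neighbor bootstrap percolation has critical probability $0$ or $1$ on each of its Cayley
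graphs, for each $k$. We decide both implications. This zero--one property does force
amenability: a non-amenable group has Cayley graphs, of degree $d$, on which all critical
probabilities are as close to $k/d$ as we wish. The converse is false. The two-neighbor rule
has a nontrivial critical probability on the lamplighter group, and there are also virtually
abelian counterexamples, one of them torsion-free. On the other hand, a nucleation argument shows
that every nilpotent group has the zero--one property, and determines the critical
probability for all generating sets and all $k$.

\vskip0.3cm
\noindent 2020 {\it Mathematics Subject Classification\/}: 60K35, 20F65

\vskip0.3cm
\noindent {\it Key words and phrases\/}: amenability, bootstrap percolation, lamplighter group,
nilpotent group, nucleation

\section{Introduction}

The Heisenberg graph has vertex set $\bZ^3$, with $(x,y,z)$ joined to $(x+1,y,z)$ and to
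$(x,y+1,z+x)$. The lamplighter graph has vertices $(h,\eta)$, where $h\in\bZ$ and
$\eta:\bZ\to\{0,1\}$ has finite support, with $(h,\eta)$ joined to $(h+1,\eta')$ when $\eta$
and $\eta'$ agree away from $h$. Like the square lattice, both are $4$-regular Cayley graphs of
amenable groups. Infect a sparse random set of vertices, and let the infection pass to any vertex
with two infected neighbors. On the square lattice everything becomes infected, however sparse
the initial set \cite{vE}: somewhere a large droplet forms by chance, and from then on it always
finds the help it needs to expand. Does this mechanism depend only on amenability? We will see that
it operates on the first of our two graphs and breaks down on the second.

In general, let $\Gamma$ be an infinite finitely generated group with identity $e$, and let
$S\not\ni e$ be a finite symmetric generating set. The \df{Cayley graph} $G$ joins $x$ to $xs$ for
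$s\in S$, and has degree $d=|S|$. Fix a \df{threshold} $k\in\{1,\dots,d\}$. Each vertex is a
\df{seed} independently with probability $p$, the set of seeds is $A_0$, and
$$
A_{t+1}=A_t\cup\{x: x\text{ has at least $k$ neighbors in }A_t\}.
$$
By ergodicity, the event $\Fill=\{\bigcup_t A_t=\Gamma\}$ has probability $0$ or $1$. The
\df{critical probability} is
$$
p_c(G,k)=\inf\{p:\bP_p(\Fill)=1\}.
$$
We say that $\Gamma$ has the \df{zero--one property} if $p_c(G,k)\in\{0,1\}$ for all its Cayley
graphs $G$ and all thresholds $k$.

Schonmann \cite{Sch} proved that the nearest-neighbor lattices $\bZ^n$ have only trivial critical
probabilities. For arbitrary generating sets, the case of $\bZ^2$ goes back to Gravner and
Griffeath \cite{GG}, and that of $\bZ^n$ follows from the universality theorem of Balister,
Bollob\'as, Morris, and Smith \cite{BBMS2}. In the other direction, Balogh, Peres, and Pete
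\cite{BPP} showed that $p_c(G,k)>0$ when $G$ is non-amenable and $k\ge d/2$, and that groups with a
non-abelian free subgroup lack the zero--one property. They posed the following question, which also
appears in \cite{Pete}.

\begin{quote}
{\it Is a finitely generated group amenable if and only if it has the zero--one property?}
\end{quote}

\noindent The Heisenberg and lamplighter groups are the first test cases. To our knowledge, both
implications and both test cases have remained open.

For nilpotent groups we use the nucleation method, which Gravner and Sivakoff
\cite{GS} apply to jigsaw percolation on general graphs; its origins are in \cite{AL}. To prove
that a process succeeds, one makes many independent attempts to grow a cluster internally, up to a
size beyond which it is unstoppable. To prove that it fails, one slows it down, or follows the
merging of its clusters, and rules out an intermediate stage; our lower bounds for general and
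lamplighter groups resemble this step. The work lies in finding substitutes
for the rectangles that make this possible on $\bZ^n$. Our results fall into three groups.

\subsection{Results for general groups}

Let $\rho=\rho(G)$ be the \df{spectral radius}, the norm on $\ell^2(\Gamma)$ of the transition
operator of simple random walk on $G$.

\begin{intro-thm}\label{thm-general}
For every Cayley graph and every threshold,
\begin{equation}\label{eq-meanfield}
\frac kd-2\rho^{2/3}\le p_c(G,k)\le \frac kd+\rho.
\end{equation}
If $\Gamma$ is non-amenable and $\epsilon>0$, then $\Gamma$ has a Cayley graph with
$|p_c(G,k)-k/d|\le\epsilon$ for all $k$. If $\Gamma$ is amenable, then $p_c(G,k)=1$ whenever $k>d/2$.
\end{intro-thm}

Thus the zero--one property implies amenability, with no assumption on free subgroups. Moreover,
the proposed characterization becomes correct when restricted to thresholds $k>d/2$.
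The remaining theorems concern amenable groups, where the interest is in $k\le d/2$.

\subsection{Results for nilpotent groups}

\begin{intro-thm}\label{thm-nilpotent}
Assume that $\Gamma$ is nilpotent, and that exactly $d_\infty$ elements of $S$ have infinite order.
Then
$$
p_c(G,k)=\begin{cases}0&\text{if }k\le d_\infty/2,\\ 1&\text{if }k>d_\infty/2.\end{cases}
$$
In particular, $\Gamma$ has the zero--one property.
\end{intro-thm}

For example, $p_c(G,2)=0$ on the Heisenberg graph. The proof never describes the shape of a growing
droplet. We show instead that, if growth were to stop, some uninfected vertex would see an almost
flat infected half-space next to it. Along the boundary of that half-space the dynamics runs with
fewer generators, which allows an induction.

\subsection{Results for other amenable groups}

Let $F$ be a finite group of order $q\ge2$. The \df{lamplighter group} $F\wr\bZ$ has a Cayley graph
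$\DL_q$ of degree $2q$, the Diestel--Leader graph \cite{Woe}. It is defined as in our opening
paragraph, with lamps $\eta(h)$ taking values in $F$. The next theorem answers the question of
\cite{BPP} in the negative.

\begin{intro-thm}\label{thm-lamplighter}
For every $q\ge2$, we have $0<p_c(\DL_q,k)<1$ if and only if $2\le k\le q$. Furthermore, no finitely
generated group that contains a lamplighter group has the zero--one property.
\end{intro-thm}

One might now guess that volume growth is the deciding factor. However, Theorem~\ref{thm-nilpotent}
does not extend to all groups of polynomial growth, even in the absence of torsion.

\begin{intro-thm}\label{thm-abelian}
We have $0<p_c(G,k)<1$ in each of the following cases:
\begin{itemize}
\item[(a)] $k=2$, and $G$ is a certain $4$-regular Cayley graph of a group that contains $\bZ^2$
with index $4$;
\item[(b)] $k=3$, and $G$ is a certain $6$-regular Cayley graph of a torsion-free group that contains
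$\bZ^3$ with index $3$.
\end{itemize}
\end{intro-thm}

In particular, the zero--one property is not a quasi-isometry invariant. Oriented and other
subcritical rules on $\bZ^n$ are known to have nontrivial critical probabilities
\cite{Sch,BBPS,BBMS1,HS}. The point of Theorem~\ref{thm-abelian} is that the plain threshold rule on
an undirected Cayley graph can imitate them.

Section 2 collects two elementary bounds. Sections 3--6 prove the four theorems in the order stated,
and can be read independently of each other. We end with some open problems.

\section{Preliminaries}

Adapting a term from \cite{BPP}, we call a nonempty set $H$ of vertices a \df{fort} if each of its
vertices has fewer than $k$ neighbors outside $H$. A fort without seeds is never infected.
Conversely, the vertices that are never infected form a fort, if there are any. In particular,
$p_c(G,k)=1$ when there is a finite fort. Note also that $p_c(G,k)$ is nondecreasing in $k$, and that
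$p_c(G,1)=0$.

\begin{lemma}\label{lem-fort}
Assume that $\Gamma$ is amenable and $T$ is a finite normal subgroup. If $2k>|S\setminus T|$, then
$p_c(G,k)=1$.
\end{lemma}

\begin{proof}
Let $S'=S\setminus T$. For a finite $H\subset\Gamma/T$, let $b(H)$ be the number of pairs
$(x,s)\in H\times S'$ with $xs\notin H$. By amenability some $H$ has $b(H)<|H|$. Take a minimal one,
which is necessarily nonempty. Suppose that $x\in H$ is the first entry of $j\ge k$ of the pairs. As
$S'$ is symmetric and $xs\ne x$ for $s\in S'$, removing $x$ changes $b(H)$ by $|S'|-2j\le-1$. This
contradicts minimality. Hence the preimage of $H$ in $\Gamma$ is a finite fort.
\end{proof}

\begin{lemma}\label{lem-oriented}
If a homomorphism $\Gamma\to\bR$ is positive on $k$ elements of $S$, then $p_c(G,k)\le1-1/k$.
\end{lemma}

\begin{proof}
If $x$ is never infected, then neither is $xs$ for one of these $k$ elements $s$. So $x$ starts an
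infinite path without seeds that uses only these steps. Such paths are self-avoiding, and the
expected number of them of length $n$ is at most $(k(1-p))^n$.
\end{proof}

\section{General groups: spectral bounds}

Give the vertices independent labels, uniform on $[0,1]^2$. The first coordinate decides whether a
vertex is a seed, and the second will be used to slow the dynamics down. A \df{factor set} is a
subset of $\Gamma$ that is a measurable function of the labels and commutes with left translations.
The \df{density} of a factor set $A$ is $\bP(e\in A)$. The next lemma is a standard property of
Bernoulli shifts; see \cite{KT,LN}.

\begin{lemma}\label{lem-variance}
If $A$ is a factor set of density $a$, then $X_A=|A\cap S|/d$ has mean $a$ and variance at most
$\rho^2a(1-a)$.
\end{lemma}

\begin{proof}
Take an orthonormal basis of $L^2([0,1]^2)$ that contains the constant $1$. The products of
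nonconstant basis functions over nonempty finite sets of vertices form an orthonormal basis for the
square integrable mean zero functions of the labels. The group permutes this basis with finite
stabilizers. Its action on these functions is therefore a direct sum of subrepresentations of
$\ell^2(\Gamma)$, and averaging over $S$ has norm at most $\rho$. Apply this to the function
$\mathbf 1_{\{e\in A\}}-a$.
\end{proof}

The following result is due to Thom \cite{Tho}. We include the short argument.

\begin{lemma}\label{lem-thom}
A non-amenable group has Cayley graphs with arbitrarily small spectral radius.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of a function as a convolution operator on $\ell^2(\Gamma)$. This norm
is monotone on nonnegative functions. The uniform measure $\mu$ on a symmetric generating set $S_0$
has $\|\mu\|<1$ \cite{Kes}. The nonzero values of $\mu^{*n}$ are at least $|S_0|^{-n}$, so its support
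is covered by $Cn$ sets of the form $\{g:t<\mu^{*n}(g)\le2t\}$, with $C$ independent of $n$. One of
them, $S'$, has mass at least $1/(Cn)$. It is symmetric, and
$$
\frac{\|\mathbf 1_{S'}\|}{|S'|}\le\frac{\|\mu\|^n}{t|S'|}\le2Cn\|\mu\|^n\to0.
$$
As $\|\mathbf 1_{S'}\|\ge1$, we also have $|S'|\to\infty$. So $S=(S'\cup S_0)\setminus\{e\}$ has the
required property for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Suppose that $\bP_p(\Fill)<1$. The vertices that are never infected form a factor set $H$ of density
$a\in(0,1-p]$, and $X_H\ge1-k/d$ on $\{e\in H\}$. By Lemma~\ref{lem-variance} and the
Cauchy--Schwarz inequality,
$$
a(1-k/d)\le\bE\left[\mathbf 1_{\{e\in H\}}X_H\right]\le a^2+\rho a(1-a).
$$
Thus $1-k/d\le1-p+\rho$, which gives the upper bound in (\ref{eq-meanfield}).

Next suppose that $\bP_p(\Fill)=1$, where $p=k/d-2\delta$ and $\delta>0$. For an integer $t\ge0$ and
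$\theta\in(0,1)$, let $A_{t+\theta}$ consist of $A_t$ and those vertices of $A_{t+1}$ whose label has
second coordinate at most $\theta$. The density of these factor sets moves continuously from $p$
towards $1$, so one of them, $A$, has density $p+\delta$. Each vertex of $A$ is a seed or has at
least $k$ neighbors in $A$. By Chebyshev's inequality,
$$
\delta=\bP(e\in A\setminus A_0)\le\bP(X_A\ge p+2\delta)\le\rho^2/\delta^2.
$$
Hence $\delta\le\rho^{2/3}$, which gives the lower bound.

The claim about non-amenable groups now follows from Lemma~\ref{lem-thom}. The claim about amenable
groups is Lemma~\ref{lem-fort} with trivial $T$.
\end{proof}

\section{Nilpotent groups: nucleation}

Let $s_1,\dots,s_m$ be non-identity elements, not necessarily distinct, that generate a torsion-free
nilpotent group $N$. Write $|g|$ for the corresponding word length, and $B(r)=\{g:|g|\le r\}$.
Elements of $N$ are seeds independently with a fixed probability $p>0$.

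We work with an analogue of the modified bootstrap rule of \cite{Sch}. For
$J\subset\{1,\dots,m\}$, the \df{$J$-rule} infects $x$ as soon as, for every $i\in J$, at least one of
$xs_i$ and $xs_i^{-1}$ is infected. When $J$ is empty, it infects every site. For $D\subset N$, let
$[D]_J$ be the set eventually infected by the $J$-rule when we start from the seeds in $D$ and allow
only sites of $D$ to become infected. Let $B_J(r)$ be the set of products of at most $r$ factors
$s_i^{\pm1}$ with $i\in J$. We omit the subscript when $J=\{1,\dots,m\}$. A function of $r$ is
\df{negligible} if it is $O(r^{-K})$ for every $K$.

\begin{prop}\label{prop-nucleation}
The probability $\bP_p(e\notin[B(r)])$ is negligible.
\end{prop}

The proof needs two deterministic lemmas, in which we assume $m\ge1$. The first supplies the almost
flat half-space. It is proved by doubling the variables, a device from the theory of viscosity
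solutions \cite{CIL}.

\begin{lemma}\label{lem-halfspace}
There is a constant $C$ such that the following holds for all large $R$. Assume that $H\subset N$ is
disjoint from $B(R)$ and meets $B(2R)$. Then there are a site $x\in H\cap B(3R)$ and a homomorphism
$\ell:N\to\bR$ such that $\max_i|\ell(s_i)|\ge1/2$ and
\begin{equation}\label{eq-halfspace}
\ell(g)\le C|g|^2/R\qquad\text{whenever $|g|\le R$ and $xg\in H$.}
\end{equation}
\end{lemma}

\begin{proof}
By Malcev's theorem \cite{Rag}, $N$ is a cocompact lattice in a simply connected nilpotent Lie
group. Let $\fn_1\supset\fn_2\supset\cdots$ be the lower central series of its Lie algebra. Choose
subspaces $V_i$ with $\fn_i=V_i\oplus\fn_{i+1}$, and a Euclidean norm on each. For $g\in N$, let
$g_i$ be the component of $\log g$ in $V_i$. Guivarc'h's estimate \cite{Gui} (see also \cite{Bre}),
together with discreteness of $N$, gives a constant $C_0$ such that
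\begin{equation}\label{eq-guivarch}
C_0^{-1}|g|\le\max_i\|g_i\|^{1/i}\le C_0|g|\qquad\text{for all }g\in N.
\end{equation}
Give weight $i$ to the linear coordinates on $V_i$. Since $[\fn_i,\fn_j]\subset\fn_{i+j}$, the
Baker--Campbell--Hausdorff formula has two consequences. First, $g\mapsto g_1$ is a homomorphism.
Second, $(ygz)_i$ is a polynomial in the coordinates of $y$, $g$, and $z$ whose monomials have total
weight at most $i$.

Define the penalty
$$
w(g)=MR\sum_iR^{-2i}\|g_i\|^2.
$$
By (\ref{eq-guivarch}), we can fix $M$, independent of $R$, so that $w(g)\le2R$ implies $|g|\le R/2$.

Let $|y|,|z|\le3R$ and $|g|\le R$, and expand $w(ygz)$ into monomials. Those coming from the $i$th
summand have total weight at most $2i$. By (\ref{eq-guivarch}), a monomial that has weight $a$ in the
coordinates of $g$ therefore contributes $O(R(|g|/R)^a)$. The terms with $a=0$ add up to $w(yz)$.
Those with $a=1$ are linear in $g_1$, so they add up to a homomorphism $\ell_{y,z}:N\to\bR$.
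Consequently,
\begin{equation}\label{eq-taylor}
|w(ygz)-w(yz)-\ell_{y,z}(g)|\le C|g|^2/R,
\end{equation}
with $C$ independent of $R$, $y$, $z$, and $g$.

Now minimize
$$
\Phi(x,y)=|y|+w(yx^{-1})\qquad\text{over }x\in H,\ y\in N.
$$
The choice $x=y\in H\cap B(2R)$ gives a value at most $2R$. Any pair with $\Phi\le2R$ has $|y|\le2R$
and $|yx^{-1}|\le R/2$, and hence $|x|\le3R$. So the minimum is attained at such a pair $(x,y)$. Let
$\ell=\ell_{y,x^{-1}}$.

Since $|x|>R$, we have $y\ne e$, and so $|ys|=|y|-1$ for some $s=s_i^{\pm1}$. The inequality
$\Phi(x,ys)\ge\Phi(x,y)$ says that $w(ysx^{-1})-w(yx^{-1})\ge1$. By (\ref{eq-taylor}),
$\ell(s)\ge1-C/R\ge1/2$. Finally, if $xg\in H$, then $\Phi(xg,y)\ge\Phi(x,y)$, that is,
$w(yg^{-1}x^{-1})\ge w(yx^{-1})$. Applying (\ref{eq-taylor}) to $g^{-1}$ gives (\ref{eq-halfspace}).
\end{proof}

Let $\kappa=\kappa(R)=R^{1/(2m+3)}$. Call a site $x$ \df{$R$-good} if $x\in[xB_J(\kappa)]_J$ for every
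proper subset $J$ of $\{1,\dots,m\}$. This is an increasing event, determined by the seeds in
$xB(\kappa)$.

\begin{lemma}\label{lem-growth}
The following holds for all large $R$. If $zB(4R)\subset D$, $zB(R)\subset[D]$, and all sites of
$zB(3R)$ are $R$-good, then $zB(2R)\subset[D]$.
\end{lemma}

\begin{proof}
We may take $z=e$. If the conclusion fails, Lemma~\ref{lem-halfspace} applies to $H=N\setminus[D]$ and
yields $x$ and $\ell$. At least one of the $m$ numbers $|\ell(s_i)|$ exceeds $\kappa^{-2}$. Hence there
is a $j\in\{1,\dots,m\}$ such that none of them lies in $(\kappa^{-2j-2},\kappa^{-2j}]$. Let
$$
J=\{i:|\ell(s_i)|\le\kappa^{-2j-2}\},
$$
which is a proper subset of $\{1,\dots,m\}$.

Take $g\in B_J(\kappa)$ and $i\notin J$, and let $s$ be the one of $s_i^{\pm1}$ on which $\ell$ is
positive. For large $R$,
$$
\ell(gs)\ge\kappa^{-2j}-\kappa^{-2j-1}\ge\tfrac12\kappa^{-2m}>C(\kappa+1)^2/R,
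$$
so $xgs\in[D]$ by (\ref{eq-halfspace}). Thus, at every site of $xB_J(\kappa)\subset D$, the set $[D]$
already meets the requirements of all indices outside $J$. By induction on the steps of the $J$-rule,
$[xB_J(\kappa)]_J\subset[D]$. As $x$ is $R$-good, it follows that $x\in[D]$, contrary to $x\in H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-nucleation}]
We use induction on $m$, the case $m=0$ being trivial. Let $m\ge1$, so that $N$ is infinite. The
induction hypothesis applies to the subgroup generated by any proper sublist of $s_1,\dots,s_m$.
Therefore the probability $\beta(R)$ that a given site is not $R$-good is negligible. Since $N$ has
polynomial growth, we can choose an integer $R_0$ so large that Lemma~\ref{lem-growth} holds for
$R\ge R_0$ and, with $R_j=2^jR_0$,
$$
\sum_{j\ge0}|B(3R_j)|\,\beta(R_j)\le1/2.
$$

Given a large $r$, choose $n$ with $\sqrt r\le R_n<2\sqrt r$. Call $z$ a \df{nucleus} if $zB(R_0)$
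consists of seeds and, for each $j<n$, all sites of $zB(3R_j)$ are $R_j$-good. This event is
determined by the seeds in $zB(2R_n)$. By the Harris inequality, its probability is at least
$\alpha=p^{|B(R_0)|}/2$, which does not depend on $r$. Place points at spacing $5R_n$ along a geodesic
ray from $e$. At least $\sqrt r/200$ of them lie in $B(r/20)$, and they are nuclei independently. So
\begin{equation}\label{eq-nucleus}
\bP_p(B(r/20)\text{ contains no nucleus})\le(1-\alpha)^{\sqrt r/200}.
\end{equation}

We next check that a ball of radius $R_n$ is unstoppable. Let $E$ be the event that all sites of
$B(r)$ are $R_j$-good for all $j\ge n$. Then
\begin{equation}\label{eq-unstoppable}
\bP_p(E^c)\le|B(r)|\sum_{j\ge n}\beta(R_j),
\end{equation}
which is negligible as a function of $r$.

Assume that $E$ occurs and that $z\in B(r/20)$ is a nucleus. Apply Lemma~\ref{lem-growth} with
$D=B(r)$ and $R=R_0,R_1,\dots$, for as long as $R\le r/10$. The last of these radii has $2R>r/10$, so
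$e\in zB(2R)\subset[B(r)]$. Now (\ref{eq-nucleus}) and (\ref{eq-unstoppable}) complete the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nilpotent}]
The elements of finite order in a finitely generated nilpotent group form a finite normal subgroup
$T$, and $N=\Gamma/T$ is torsion-free. As $d_\infty=|S\setminus T|$, Lemma~\ref{lem-fort} covers the
case $k>d_\infty/2$.

Assume that $k\le m=d_\infty/2$. The set $S\setminus T$ consists of $m$ pairs $\{s_i,s_i^{-1}\}$, whose
images in $N$ differ from the identity and generate $N$. Declare a coset of $T$ to be a seed of $N$ if
all its elements are seeds. These events are independent and have probability $p^{|T|}$. If, for each
$i$, one of the cosets $xs_i^{\pm1}T$ is fully infected, then every vertex of $xT$ has at least $m$
infected neighbors in $G$. Hence every coset that the $\{1,\dots,m\}$-rule infects in $N$ becomes
fully infected in $G$. By Proposition~\ref{prop-nucleation}, for every $p>0$ each vertex is almost
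surely infected.
\end{proof}

The same proof applies to any $\Gamma$ that has a finite normal subgroup with nilpotent quotient.

\section{Lamplighter groups: failure of nucleation}

We call $h$ the \df{height} of the vertex $(h,\eta)$ of $\DL_q$. This vertex has $q$ neighbors at
height $h+1$, which differ from each other in lamp $h$, and $q$ neighbors at height $h-1$, which
differ from each other in lamp $h-1$.

Let $I=[i,j]$ be an interval of integers. An \df{$I$-block} is the set of all $(h,\eta)$ such that
$h\in I$ and $\eta$ agrees with a given configuration outside $\{i,\dots,j-1\}$. The $I$-blocks
partition the vertices with height in $I$, and an edge with both heights in $I$ lies within one
$I$-block. If $I\subset I'$, then every $I$-block is contained in an $I'$-block.

We will cover the seeds by blocks, and repeatedly merge pairs of blocks into larger ones. The danger
is that one vertex may be adjacent to blocks of many different sizes. To prevent this, we reserve a
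separate set of heights for the ends of the blocks of each size.

For $r\ge1$, let $m_r$ be the least power of $2$ with $m_r\ge8r^2$. Choose pairwise disjoint sets
$E_r\subset4\bZ$ such that $E_r$ is a residue class modulo $m_r$. This can be done greedily, because
$m_r$ divides $m_{r+1}$ and $\sum_r1/m_r<1/4$. Let $L_0=0$, and let $L_r$ be the least multiple of $m_r$
that is at least $L_{r-1}+m_r+2$. Then $L_r=O(r^3)$. The intervals $[i,i+L_r]$ with $i\in E_r$, and their
blocks, are said to have \df{rank} $r$. They have the following properties.
\begin{itemize}
\item[(B1)] Both endpoints of an interval of rank $r$ lie in $E_r$.
\item[(B2)] Every interval of length at most $L_{r-1}+2$ is contained in an interval of rank $r$.
\end{itemize}

A block of rank $1$ is \df{marked} if it contains a seed. A block of rank $r+1$ is marked if it
contains two disjoint marked blocks of rank $r$. Whether a block is marked depends only on the seeds
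inside it. Let $U$ be the union of all marked blocks. By (B2), $U$ contains every seed.

\begin{lemma}\label{lem-closed}
A vertex outside $U$ has at most one neighbor in $U$.
\end{lemma}

\begin{proof}
Let $v\notin U$ have height $h$, and let $w$ be a neighbor of $v$ that lies in a marked $I$-block. As
$v$ is not in this block, $h\notin I$. So the height of $w$ is an endpoint of $I$, and by (B1) it is
divisible by $4$. At most one of $h-1$ and $h+1$ is divisible by $4$. We assume that it is $h+1$, the
other case being symmetric. Then $h+1$ is the left endpoint of $I$. Since the sets $E_r$ are disjoint,
$h$ determines both the rank $r$ and the interval $I=[h+1,h+1+L_r]$.

Suppose that $v$ has two neighbors in $U$. Both then lie in marked $I$-blocks, for this same $I$.
These two blocks are disjoint, as the neighbors differ in lamp $h$. By (B2), some interval $I'$ of rank
$r+1$ contains $I\cup\{h\}$. The $I'$-block of $v$ contains both neighbors, and hence both $I$-blocks.
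It is therefore marked, contrary to $v\notin U$.
\end{proof}

\begin{lemma}\label{lem-rare}
For any vertex $v$, $\bP_p(v\in U)\to0$ as $p\to0$.
\end{lemma}

\begin{proof}
A block of rank $r$ has $n_r=(L_r+1)q^{L_r}$ vertices. Let $\pi_r$ be the largest probability that such
a block is marked. A block of rank $r$ is determined by any one of its lowest vertices, so at most
$n_{r+1}$ of them lie in a given block of rank $r+1$. Disjoint blocks are marked independently. Thus
$$
\pi_1\le n_1p,\qquad \pi_{r+1}\le(n_{r+1}\pi_r)^2.
$$
It follows that $\pi_r\le(Cp)^{2^{r-1}}$, where $C=n_1\prod_{i\ge2}n_i^{2^{2-i}}$ is finite because
$\log n_i=O(i^3)$. As $v$ lies in at most $L_r+1$ blocks of rank $r$,
$$
\bP_p(v\in U)\le\sum_{r\ge1}(L_r+1)(Cp)^{2^{r-1}},
$$
which tends to $0$ with $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lamplighter}]
By Lemma~\ref{lem-closed}, the infection never leaves $U$ when $k\ge2$. So Lemma~\ref{lem-rare} gives
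$p_c(\DL_q,k)>0$ for these $k$. The height is a homomorphism that is positive on $q$ generators, so
Lemma~\ref{lem-oriented} gives $p_c(\DL_q,k)<1$ for $k\le q$. The critical probability is $0$ for $k=1$,
and it is $1$ for $k>q$ by Lemma~\ref{lem-fort}.

Now let $\Gamma$ contain $F\wr\bZ$, and let $S_0\not\ni e$ be a finite symmetric generating set of
$\Gamma$. The elements of $F\wr\bZ$ with height divisible by $n$ form a copy $L$ of $F^n\wr\bZ$. Choose
$n$ so that $k=|F|^n\ge|S_0|+2$. Let $S_1$ generate $L$ with Cayley graph $\DL_k$, and let $G$ be the
Cayley graph of $\Gamma$ for $S_0\cup S_1$. The $S_1$-edges of $G$ form disjoint copies of $\DL_k$, one on
each left coset of $L$. A vertex with $k$ infected neighbors in $G$ has at least two in its own copy.
Therefore
$$
0<p_c(\DL_k,2)\le p_c(G,k)\le p_c(\DL_k,k)<1,
$$
and $\Gamma$ does not have the zero--one property.
\end{proof}

\section{Virtually abelian groups: two examples}

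The first example needs only a comparison with oriented percolation.

\begin{proof}[Proof of Theorem~\ref{thm-abelian}(a)]
Let $\Gamma=\bZ^2\times\{\pm1\}\times(\bZ/2\bZ)$, with the product
$$
(z,\sigma,j)(z',\sigma',j')=(z+\sigma z',\sigma\sigma',j+j').
$$
It is generated by the four involutions $(0,-1,0)$, $(0,-1,1)$, $(e_1,-1,0)$, and $(e_2,-1,0)$, where
$e_1,e_2$ is the standard basis of $\bZ^2$. The neighbors of $(z,\sigma,j)$ are
$$
(z,-\sigma,0),\quad(z,-\sigma,1),\quad(z+\sigma e_1,-\sigma,j),\quad(z+\sigma e_2,-\sigma,j).
$$
Call the four vertices with first coordinate $z$ the \df{cell} at $z$.

Consider the union of the cells along a doubly infinite path in $\bZ^2$ with steps $e_1$ and $e_2$.
Each of its vertices has two neighbors in its own cell, and one in the next or the previous cell. So
the union is a fort for $k=2$. When $(1-p)^4$ exceeds the critical probability of oriented site
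percolation, such a path of cells without seeds exists with positive probability. Hence $p_c(G,2)>0$.

If the cells at $z+e_1$ and $z+e_2$ are fully infected, then both vertices $(z,1,j)$ become infected,
and after them both vertices $(z,-1,j)$. So a cell that is never fully infected starts an infinite
oriented path of such cells, none of which consists entirely of seeds. This has probability $0$ when
$2(1-p^4)<1$. Hence $p_c(G,2)<1$.
\end{proof}

For the second example we recall a result on monotone cellular automata. An \df{update family} on a
lattice $\Lambda\subset\bR^n$ is a finite collection $\mathcal U$ of nonempty finite subsets of
$\Lambda\setminus\{0\}$. A site $\lambda$ becomes infected once $\lambda+X$ is infected for some
$X\in\mathcal U$. A nonzero $u\in\bR^n$ is \df{stable} if every $X\in\mathcal U$ meets
$\Lambda_u=\{\lambda\in\Lambda:\langle\lambda,u\rangle\ge0\}$. The next theorem is stated for $\bZ^n$ in
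the references, and a linear change of coordinates gives it for any $\Lambda$.

\begin{theorem}[\cite{BBMS1,HS}]\label{thm-subcritical}
Assume that every open half-space bounded by a hyperplane through the origin contains a nonempty open
set of stable vectors. If sites are initially infected independently with small enough probability,
then almost surely some site is never infected.
\end{theorem}

Let $\zeta=e^{\pi\sqrt{-1}/3}$, and let $\Gamma=\bZ[\zeta]\times\bZ\subset\mathbb C\times\bR=\bR^3$, with
the product
$$
(z,h)(z',h')=(z+\zeta^{2h}z',h+h').
$$
This group is torsion-free. Its subgroup $\Lambda=\bZ[\zeta]\times3\bZ\cong\bZ^3$ has index $3$ and acts
on the left by translations. Let $b=(0,1)$, $c=(1,1)$, and $S=\{b^{\pm1},b^{\pm2},c^{\pm1}\}$, and take
$k=3$. The vertex $(z,h)$ has four \df{vertical} neighbors $(z,h\pm1)$ and $(z,h\pm2)$, and two
\df{slanted} neighbors
$$
(z+\zeta^{2h},h+1)\quad\text{and}\quad(z+\zeta^{2h+1},h-1).
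$$
For $j=0,\dots,5$, let $h_j=\lfloor j/2\rfloor$ and $\sigma_j=(-1)^{j+1}$, and put
$$
T_j=\{(-\zeta^j,h_j+i\sigma_j):i=0,1,2\},\qquad u_j=(\zeta^j,\sigma_j/100),\qquad Q=\bigcup_jT_j.
$$
Each $T_j$ contains exactly one point from each of the three cosets of $\Lambda$.

\begin{lemma}\label{lem-stable}
If $u$ is close enough to one of $u_0,\dots,u_5$, then $Q+\Lambda_u$ is a fort.
\end{lemma}

\begin{proof}
Let $u$ be close to $u_j$, and let $H=T_j+\Lambda_u$. Suppose that $y=(z,h)\in\Gamma$ has $|h|\le6$ and
$\langle z,\zeta^j\rangle\ge-1/2$. Then $\langle y-y',u_j\rangle\ge1/2-1/10$ for every $y'\in T_j$. Taking
$y'$ in the coset of $y$, we see that $y\in H$ when $u$ is close enough to $u_j$. We use this for
finitely many $y$: the points of $Q\setminus T_j$, and the slanted neighbors of points of $T_j$ whose
horizontal displacement is $\zeta^{j-1}$, $\zeta^j$, or $\zeta^{j+1}$.

As $H+\Lambda_u=H$ and $Q\subset H$, we have $H=Q+\Lambda_u$, and it suffices to show that each point of
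$T_j$ has at least four neighbors in $H$. Since $(0,3\sigma_j)\in\Lambda_u$, the set $H$ contains
$(-\zeta^j,h_j+i\sigma_j)$ for all $i\ge0$. So the points of $T_j$ with $i=0,1,2$ have at least $2$, $3$,
and $4$ vertical neighbors in $H$, respectively. For odd $j$, the point with $i=0$ has slanted
displacements $\zeta^{j-1}$ and $\zeta^j$, and the point with $i=1$ has displacement $\zeta^{j+1}$. For
even $j$, the point with $i=0$ has $\zeta^j$ and $\zeta^{j+1}$, and the point with $i=1$ has $\zeta^{j-1}$.
In both cases these supply the missing neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-abelian}(b)]
The homomorphism $(z,h)\mapsto h$ is positive on $b$, $b^2$, and $c$. By Lemma~\ref{lem-oriented},
$p_c(G,3)\le2/3$.

For the lower bound, let $K$ be the finite set of nonzero $\lambda\in\Lambda$ such that $Q+\lambda$
contains a neighbor of a vertex of $Q$. Let $\mathcal U$ consist of all $X\subset K$ for which some vertex
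of $Q$ has at least three neighbors outside $Q+(\Lambda\setminus X)$. The empty set is not in
$\mathcal U$, as $Q+\Lambda=\Gamma$. By Lemma~\ref{lem-stable}, all vectors near $u_0,\dots,u_5$ are stable
for $\mathcal U$. These six vectors span $\bR^3$ and satisfy $u_{j+3}=-u_j$, so every open half-space
bounded by a plane through the origin contains one of them. Thus Theorem~\ref{thm-subcritical}
applies to $\mathcal U$.

Switch on each pair $(y,\lambda)\in Q\times\Lambda$ independently with probability $p^{1/6}$. A vertex of
$G$ has exactly six representations $y+\lambda$. Declare it a seed if all six pairs are on, so that
seeds are independent and have probability $p$. Declare $\lambda\in\Lambda$ initially infected if some
pair $(y,\lambda)$ is on. These events are also independent, and have probability at most $18p^{1/6}$.

For small $p$, the set $W$ of sites of $\Lambda$ that the $\mathcal U$-dynamics never infects is almost
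surely nonempty. The set $Q+W$ contains no seeds, and it is a fort by the definition of $\mathcal U$.
Hence $p_c(G,3)>0$.
\end{proof}

\section*{Open problems}

Our results leave open which amenable groups have the zero--one property.

\begin{itemize}
\item[(i)] Does the property fail for every group of exponential growth? The groups $\bZ\wr\bZ$ and
$\mathrm{BS}(1,2)$ are the natural next cases. The blocks of Section 5 rely on finite subgroups, which
these groups lack.
\item[(ii)] Which virtually nilpotent groups have the property?
\item[(iii)] Does any group of intermediate growth have it?
\item[(iv)] Proposition~\ref{prop-nucleation} does not track the dependence on $p$. How does the
critical probability of the two-neighbor rule scale on the Heisenberg graph over $\bZ/n\bZ$, and is
the transition sharp?
\end{itemize}

\end{document}
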